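\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Jac}{\mathcal J}

\begin{document}
\title[The maximal curves $y^q+y=x^m$]{On the characterization of\\ the maximal curves $y^q+y=x^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuhrmann and Torres characterized the curves $y^q+y=x^m$ among the maximal curves over $\mathbb F_{q^2}$ by the first non-gap at a rational point. We give a short proof of their theorem, in which the equation of the curve is found by differentiating one polynomial identity. It needs neither St\"ohr-Voloch theory nor a prior determination of the genus or of a Galois group. The same identity gives the equation of the curve in the second alternative of the theorem.
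\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Curves with many rational points yield long algebraic-geometric codes, and the extreme examples are those that attain the Hasse-Weil bound. Let $q$ be a power of a prime $p$ and let $k=\mathbb F_{q^2}$. A curve $X$ of genus $g$ over $k$ is called {\it maximal} if
\begin{equation}\label{max}
\#X(k)=q^2+1+2gq.
\end{equation}
For each divisor $m$ of $q+1$, an example is the non-singular model $\mathcal H_{m,q}$ of
$$
y^q+y=x^m.
$$
R\"uck and Stichtenoth \cite{R-Sti} showed that the Hermitian curve $\mathcal H_{q+1,q}$ is the only maximal curve of its genus. The aim of this note is a simpler proof of the following characterization of the other curves of the family, due to Fuhrmann and Torres \cite[Thm.~0.1]{F-T}.

\begin{theorem}\label{main}
Let $X$ be a maximal curve over $k$ of genus $g>0$ and let $P_0\in X(k)$. Write $m$ for the first non-gap at $P_0$ and $n+1$ for the dimension of $|(q+1)P_0|$. If $nm\le q+1$, then either
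\begin{enumerate}
\item[(i)] $nm=q+1$, $X$ is $k$-isomorphic to $\mathcal H_{m,q}$, and $2g=(m-1)(q-1)$; or
\item[(ii)] $nm=q$.
\end{enumerate}
\end{theorem}

The simplest earlier proof known to us is that of \cite{F-T}, which also appears in \cite[\S\S1--2]{F-G-T}. It has four stages. The theory of St\"ohr and Voloch \cite{S-V} shows that $q$ is a non-gap at $P_0$. A weighted count of the Weierstrass points of $|(q+1)P_0|$ gives the genus. Abhyankar's lemma and the Hasse-Weil bound, applied to a Galois closure as in \cite{R-Sti}, show that $X$ is a cyclic cover $x^m=f(y)$. Finally $f$ is found from a congruence modulo $y^{q^2}-y$.

We replace these four stages by one computation. As in \cite{F-T}, we start from the equivalence $qP+\Fr(P)\sim(q+1)P_0$ and from a basis $1,y,\ldots,y^n,x$ of $L((q+1)P_0)$. At the points $P_1,\ldots,P_m$ of the generic fibre of $y$, the equivalence is realized by functions $x-B_i(y)$, where the $B_i$ are polynomials. Their product is an explicit polynomial in $y$, and this is an equation for $X$. The equation cannot depend on the fibre. Differentiating it with respect to the fibre shows that the differences $B_i-B_j$ are, up to constants, powers of a single linear polynomial, and the theorem follows. The differentiation is possible because the coefficients of the $B_i$ are $q$th powers. This property of osculating hyperplanes goes back to Garcia and Voloch \cite{G-V}, and was exploited for maximal curves by Korchm\'aros and Torres \cite{K-T}. We prove the instance we need directly.

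A few more lines identify the curve in case (ii).

\begin{theorem}\label{wild}
In case {\rm (ii)} of Theorem \ref{main}, $X$ has a plane model $F(x)=y^{q+1}$ over $k$, where $F$ is a separable additive polynomial of degree $m$, and $2g=(m-1)q$.
\end{theorem}

This statement was conjectured in \cite[Remark 0.3]{F-T}. It was recently proved for $g\ge2$ by Ma and Wang \cite[Cor.~6.8]{M-W}, as part of their study of quotients of the Hermitian curve. For related results see \cite{A-T}, \cite{A-G} and \cite[Thm.~1.3]{Taf}. Thus here too our contribution is the proof.

\section{Preliminaries}

Our conventions are as follows.
\begin{itemize}
\item Curves are projective, non-singular and geometrically irreducible. Basic facts on their function fields are used as in \cite{Sti}.
\item $X$, $P_0$, $m$, $n$ are as in Theorem \ref{main}, and $nm\le q+1$. Since $g>0$ we have $m\ge2$, and so $n\le(q+1)/2<q$.
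\item $L(D)\subseteq k(X)$ is the Riemann-Roch space of a $k$-divisor $D$, $\sim$ is linear equivalence, and $\Fr$ is the Frobenius morphism of $X$ over $k$.
\item $b$ is transcendental over $k$, $\Omega$ is an algebraic closure of $k(b)$, and $E$ is the separable closure of $k(b)$ in $\Omega$. Points and divisors are taken over $\Omega$.
\item $t:=b^q$. The field $E^q$ of $q$th powers is separable algebraic over $k(t)$, so $d/dt$ extends to a derivation $u\mapsto\dot u$ of $E^q$. We apply it to polynomials over $E^q$ coefficient by coefficient. It kills $k$ and $t^q$.
\end{itemize}

\subsection{Maximal curves}
Let $\pi$ be the Frobenius endomorphism of the Jacobian $\Jac$ of $X$ over $k$, and let $V$ be the rational Tate module of $\Jac$ at a prime different from $p$. We use three classical facts. The $2g$ eigenvalues of $\pi$ on $V$ are algebraic integers of complex absolute value $q$ with sum $q^2+1-\#X(k)$ \cite[Thm.~11.1]{Mi}. The action of $\pi$ on $V$ is semisimple \cite[Thm.~2]{Ta}. The ring ${\rm End}(\Jac)$ acts faithfully on $V$ \cite[\S19]{Mu}.

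The next lemma and its proof are standard (\cite[Lemma 1]{R-Sti}, \cite[\S1.2]{F-T}).

\begin{lemma}\label{fund}
For every $P\in X(\Omega)$ we have $qP+\Fr(P)\sim(q+1)P_0$.
\end{lemma}

\begin{proof}
By \eqref{max} the eigenvalues of $\pi$ have sum $-2gq$, so they all equal $-q$. Hence $\pi+q=0$ on $V$, and therefore on $\Jac$. Apply this to the class of $P-P_0$.
\end{proof}

\subsection{The generic fibre}\label{generic}
Choose $y\in k(X)$ with pole divisor $mP_0$. The space $L((q+1)P_0)$ has dimension $n+2$, where $n\ge0$ by Lemma \ref{fund}, and it contains $1,y,\ldots,y^n$. Choose $x$ so that
$$
1,\ y,\ \ldots,\ y^n,\ x
$$
is a basis. The results of this subsection hold for any such choice of $y$ and $x$.

As $m$ is the first non-gap, $y$ is not a $p$th power. So $k(X)\mid k(y)$ is separable of degree $m$, and there are $m$ embeddings $k(X)\to E$ over $k$ with $y\mapsto b$. They are the evaluations $z\mapsto z(P_i)$ at distinct points $P_1,\ldots,P_m\in X(E)$. Since $z(\Fr(P_i))=z(P_i)^{q^2}$ for $z\in k(X)$, and $b^{q^2}=t^q\ne b$, the $2m$ points $P_i$, $\Fr(P_i)$ are distinct and
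\begin{equation}\label{fibres}
\dv(y-b)=\sum_{i=1}^mP_i-mP_0,\qquad \dv(y-t^q)=\sum_{i=1}^m\Fr(P_i)-mP_0.
\end{equation}

\begin{lemma}\label{osc}
For $i=1,\ldots,m$ there is $B_i\in E^q[Y]$ of degree at most $n$ such that
\begin{equation}\label{divB}
\dv(x-B_i(y))=qP_i+\Fr(P_i)-(q+1)P_0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{fund} the right side is the divisor of a function $cx-B_i(y)$, with $c\in\Omega$ and $B_i\in\Omega[Y]$ of degree at most $n$. A polynomial in $y$ that vanishes at $P_i$ vanishes at all of $P_1,\ldots,P_m$. As $m\ge2$, it follows that $c\neq0$, and we may take $c=1$.

It remains to locate the coefficients. The extension $k(X)\mid k(X)^q(y)$ is both separable and purely inseparable, hence trivial. So $x=\sum_{r=0}^{q-1}z_r^qy^r$ with $z_r\in k(X)$. Put $A:=\sum_{r=0}^{q-1}z_r(P_i)^qY^r\in E^q[Y]$. Then
$$
x-A(y)=\sum_{r=0}^{q-1}\bigl(z_r-z_r(P_i)\bigr)^qy^r
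$$
vanishes to order at least $q$ at $P_i$, and hence so does $(A-B_i)(y)$. But $y-b$ is a local parameter at $P_i$ and $\deg(A-B_i)<q$. Therefore $B_i=A$.
\end{proof}

The function $x$ has no pole other than $P_0$, so it is integral over $k[y]$. Let $G(T,y)$ be its monic minimal polynomial over $k(y)$, where $G\in k[T,Y]$.

\begin{proposition}\label{key}
We have $k(X)=k(x,y)$, and there is $\lambda\in E^q$, $\lambda\ne0$, such that
\begin{equation}\label{id}
G(T,Y)=\prod_{i=1}^m\bigl(T-B_i(Y)\bigr)-\lambda(Y^q-t)(Y-t^q).
\end{equation}
Moreover, for $i\neq j$ the difference $B_i-B_j$ divides the non-zero polynomial
$$
\Delta(Y):=\lambda-\dot\lambda\,(Y^q-t).
$$
\end{proposition}

\begin{proof}
By \eqref{divB}, the function $x-B_i(y)$ vanishes at $\Fr(P_j)$ if and only if $j=i$. Hence the values
\begin{equation}\label{values}
B_i(t^q)=x(P_i)^{q^2},\qquad i=1,\ldots,m,
\end{equation}
are distinct. So $x$ has $m$ distinct conjugates over $k(y)$. It follows that $k(X)=k(x,y)$ and that $x$ has degree $m$ over $\Omega(y)$ as well.

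By \eqref{fibres} and \eqref{divB}, the functions $\prod_i(x-B_i(y))$ and $(y-b)^q(y-t^q)$ have the same divisor. Their quotient is a constant $\lambda\in\Omega^*$. The two sides of \eqref{id} are then monic of degree $m$ in $T$ and vanish at $(x,y)$, so they are equal. Comparing the coefficients of $T^0Y^{q+1}$ gives $\lambda\in E^q$.

Now put $T=B_i$ in \eqref{id}:
$$
G(B_i,Y)=-\lambda(Y^q-t)(Y-t^q).
$$
We apply $d/dt$, which kills $t^q$ and the coefficients of $G$. The left side becomes $\dot B_i\cdot(\partial G/\partial T)(B_i,Y)$. Computing this partial derivative from \eqref{id}, we get
$$
\dot B_i\prod_{j\ne i}(B_i-B_j)=\Delta(Y)\,(Y-t^q).
$$
The values \eqref{values} being distinct, $B_i-B_j$ is prime to $Y-t^q$. So it divides $\Delta$. Finally $\Delta(b)=\lambda\neq0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{wild}}

Suppose that $nm<q$. Then $\deg(B_1\cdots B_m)<q$, so by \eqref{id} the coefficients of $Y^{q+1}$ and $Y^q$ in $G(0,Y)$ are $-\lambda$ and $\lambda t^q$. This gives $t^q\in k$, which is absurd. Hence $nm=q+1$ or $nm=q$.

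\subsection{Case: $nm=q+1$}
Here $p\nmid m$. We first find the shape of the equation and then adjust its coefficients.

\begin{lemma}\label{shape}
The function $x$ can be chosen so that
$$
x^m=a_0+a_1y+a_qy^q,\qquad a_0,a_1,a_q\in k.
$$
\end{lemma}

\begin{proof}
Subtracting a multiple of $y^n$ from $x$, we may assume that $x/y^n$ vanishes at $P_0$. This is the only place over $y=\infty$, so the minimal polynomial $y^{-nm}G(y^nT,y)$ of $x/y^n$ reduces to $T^m$ at $y=\infty$. Let $\beta_i$ be the coefficient of $Y^n$ in $B_i$. By \eqref{id} the same reduction equals $\prod_i(T-\beta_i)-\lambda$. Thus
\begin{equation}\label{beta}
\prod_{i=1}^m(T-\beta_i)=T^m+\lambda.
\end{equation}
In particular the $\beta_i$ are distinct, and $B_i-B_j$ has degree $n\ge1$ for $i\ne j$. By Proposition \ref{key}, $\Delta$ is then non-constant, so $\Delta=-\dot\lambda(Y-\alpha)^q$ for some $\alpha\in\Omega$, and
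$$
B_i-B_j=(\beta_i-\beta_j)(Y-\alpha)^n.
$$
In other words $B_i=C+\beta_i(Y-\alpha)^n$, where $C\in\Omega[Y]$ has degree less than $n$ and does not depend on $i$. Now \eqref{id} and \eqref{beta} give
$$
G(T,Y)=(T-C)^m+\lambda\bigl[(Y^q-\alpha^q)(Y-\alpha)-(Y^q-t)(Y-t^q)\bigr].
$$
The coefficient of $T^{m-1}$ is $-mC$, so $C\in k[Y]$. The second summand therefore lies in $k[Y]$ too, and it involves only $1$, $Y$ and $Y^q$. Replace $x$ by $x-C(y)$.
\end{proof}

\begin{proposition}\label{tame}
$X$ is $k$-isomorphic to $\mathcal H_{m,q}$, and $2g=(m-1)(q-1)$.
\end{proposition}

\begin{proof}
Take $x$ as in Lemma \ref{shape}. It has at most $q$ zeros, so by \eqref{max} there is $P\in X(k)\setminus\{P_0\}$ with $x(P)\ne0$. After translating $y$ and scaling $x$, which preserves the shape of the equation, we have $y(P)=0$ and $x(P)=a_0=1$. As $p\nmid m$, the function $y$ is a local parameter at $P$. Set $w:=(1+a_1y)^n$. Then
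$$
x^m-w^m=(a_q-a_1^q)\,y^q-a_1^{q+1}y^{q+1},
$$
and the cofactor $x^{m-1}+x^{m-2}w+\cdots+w^{m-1}$ of $x-w$ takes the value $m\neq0$ at $P$.

If $a_q\ne a_1^q$, then $x-w\in L((q+1)P_0)$ has a zero of order exactly $q$ at $P$. Thus $(q+1)P_0\sim qP+Q$ for a point $Q\ne P$. Lemma \ref{fund} gives $Q\sim P$, which is impossible for $g>0$.

So $a_q=a_1^q$, and $a_1\ne0$ because $x$ is not constant. The trace $k\to\mathbb F_q$ is onto, so there is $c\in k$ with $c^q+c=1$. Then $y_1:=a_1y+c$ satisfies $y_1^q+y_1=x^m$ and $k(X)=k(x,y_1)$.

This Kummer cover of the $y_1$-line is totally ramified over $\infty$ and over the $q$ zeros of $y_1^q+y_1$, and is unramified elsewhere. By Riemann-Hurwitz, $2g-2=-2m+(q+1)(m-1)$, that is, $2g=(m-1)(q-1)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Case: $nm=q$}
Here $\Delta$ turns out to be constant.

\begin{proof}[Proof of Theorem \ref{wild}]
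Take $P\in X(k)\setminus\{P_0\}$ and choose $y$ with $y(P)=0$. By Lemma \ref{fund} there is $x\in k(X)$ with divisor $(q+1)(P-P_0)$. Its pole order exceeds $nm$, so it is an admissible choice in \S\ref{generic}.

Since $\deg(B_1\cdots B_m)\le q$, the coefficient of $Y^{q+1}$ in $G(0,Y)$ is $-\lambda$. Hence $\lambda\in k$ and $\Delta=\lambda$. By Proposition \ref{key}, each $\gamma_i:=B_i-B_1$ is a constant. Evaluating at $Y=b$, and then at $Y=t^q$ by means of \eqref{values}, we find
$$
\gamma_i=x(P_i)-x(P_1)=\bigl(x(P_i)-x(P_1)\bigr)^{q^2}.
$$
So $\gamma_i\in k$, and the conjugates of $x$ over $k(y)$ are the $m$ functions $x+\gamma_i$. Thus $k(X)\mid k(y)$ is Galois with automorphisms $x\mapsto x+\gamma_i$, and the $\gamma_i$ form an additive group. The polynomial $F_0(T):=\prod_i(T+\gamma_i)$ is therefore additive and separable.

Now $F_0(x)$ is the norm of $x$ to $k(y)$. Its divisor is the image of $(q+1)(P-P_0)$ under $y$, so $F_0(x)=cy^{q+1}$ with $c\in k^*$. Take $F:=F_0/c$.

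The Kummer cover $y^{q+1}=F(x)$ of the $x$-line is totally ramified over $\infty$ and over the $m$ roots of $F$, and is unramified elsewhere. Hence $2g-2=-2(q+1)+(m+1)q$, that is, $2g=(m-1)q$.
\end{proof}

\begin{remark}
The objects of \S\ref{generic} can be written down on $\mathcal H_{m,q}$, where $nm=q+1$ and $m,n\ge2$. They are
$$
B_i=\frac{(Y+t)^n}{x(P_i)^q},\qquad \lambda=-\frac1{t^q+t},\qquad \Delta=-\frac{(Y+t)^q}{(t^q+t)^2},
$$
and \eqref{id} amounts to the identity
$$
(Y+t)^{q+1}-(Y^q-t)(Y-t^q)=(t^q+t)(Y^q+Y).
$$
\end{remark}

\begin{thebibliography}{F-G-T}

\bibitem[A-G]{A-G} M. Abd\'on and A. Garcia, {\it On a characterization of certain maximal curves}, Finite Fields Appl. {\bf 10} (2004), 133--158.

\bibitem[A-T]{A-T} M. Abd\'on and F. Torres, {\it On maximal curves in characteristic two}, Manuscripta Math. {\bf 99} (1999), 39--53.

\bibitem[F-G-T]{F-G-T} R. Fuhrmann, A. Garcia and F. Torres, {\it On maximal curves}, J. Number Theory {\bf 67} (1997), 29--51.

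\bibitem[F-T]{F-T} R. Fuhrmann and F. Torres, {\it On curves over finite fields with many rational points}, arXiv:alg-geom/9603013 (1996).

\bibitem[G-V]{G-V} A. Garcia and J. F. Voloch, {\it Wronskians and linear independence in fields of prime characteristic}, Manuscripta Math. {\bf 59} (1987), 457--469.

\bibitem[K-T]{K-T} G. Korchm\'aros and F. Torres, {\it Embedding of a maximal curve in a Hermitian variety}, Compositio Math. {\bf 128} (2001), 95--113.

\bibitem[M-W]{M-W} L. Ma and Y. Wang, {\it Maximal curves of large genus or with many automorphisms}, arXiv:2612.22937 (2026).

\bibitem[Mi]{Mi} J. S. Milne, {\it Jacobian varieties}, in: Arithmetic Geometry (G. Cornell and J. H. Silverman, eds.), Springer, 1986, 167--212.

\bibitem[Mu]{Mu} D. Mumford, {\it Abelian Varieties}, Oxford University Press, 1970.

\bibitem[R-Sti]{R-Sti} H.-G. R\"uck and H. Stichtenoth, {\it A characterization of Hermitian function fields over finite fields}, J. Reine Angew. Math. {\bf 457} (1994), 185--188.

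\bibitem[Sti]{Sti} H. Stichtenoth, {\it Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\bibitem[S-V]{S-V} K.-O. St\"ohr and J. F. Voloch, {\it Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) {\bf 52} (1986), 1--19.

\bibitem[Taf]{Taf} S. Tafazolian, {\it A proof of the Korchm\'aros--Torres conjecture on the genus of maximal curves}, arXiv:2612.02651 (2026).

\bibitem[Ta]{Ta} J. Tate, {\it Endomorphisms of abelian varieties over finite fields}, Invent. Math. {\bf 2} (1966), 134--144.

\end{thebibliography}
\end{document}
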